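\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Opt}{\mathcal{O}}

\title{The Disagreement Dividend at Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-period production game, \citet{B25} shows that a team with given average optimism produces more when its members' priors have a larger variance. We study the same game with an arbitrary horizon, finite or infinite. For every team size and discount factor, spreading priors in the excess wealth order raises expected output, by an amount that is bounded below uniformly in the horizon. In particular, every disagreeing team outperforms the equally optimistic like-minded team. The variance ranks teams correctly only when there are two members or two periods. When the deadline is absent or sufficiently remote, all mean-preserving spreads raise output and negative sorting is optimal, but both conclusions can fail at finite horizons. With arbitrary return distributions, disagreement multiplies team effort by a factor between $1$ and $\sqrt{2-1/N}$, where $N$ is team size. This range is sharp, and so is the bound on returns under which it holds.
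\end{abstract}

\section{Introduction}

\begin{quote}
\textit{``Both teachers and learners go to sleep at their post, as soon as there is no enemy in the field.''}
\begin{flushright}(John Stuart Mill)\end{flushright}
\end{quote}

A researcher whose colleagues doubt her project has a special reason to work on it: a success would win them over. The doubters have a reason to hold back, because they expect a result to disillusion her. \citet{B25} proves that in a two-period game the first effect dominates. Among teams with the same average prior, expected output rises linearly with the variance of priors. He calls the gain the \emph{disagreement dividend}, and he shows that a manager who forms pairs should match optimists with pessimists.

Most teams can try more than twice. Does the dividend survive when they do? A longer horizon brings in an opposing force. With two periods, the effort that follows a failure is myopic, and its total depends only on average optimism. With more periods, disagreement also raises the effort that follows a failure. Waiting then becomes cheaper, and everyone has less reason to work today. The resulting crowding out falls most heavily on the optimists, who are the source of the dividend.

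Our main result, proposition \ref{main}, is that the dividend survives at every horizon. For each member, add up the amounts by which her more optimistic colleagues' priors exceed her own. If these sums rise, rank by rank, and average optimism is unchanged, then the team works harder at every date before its first breakthrough, apart from the final date, and it produces more in each state of the world. The gain in effort is at least $(1-\frac1{2N})^2$ times the two-period gain, where $N$ is the size of the team. We place no restriction on team size or patience, and our bound on returns is weaker than that of \citet{B25}.

It is natural to hope for more, namely that every mean-preserving spread of priors is productive. We prove this for the infinite horizon, and for all sufficiently remote deadlines once the other parameters are fixed. As a statement about all horizons it is false. When a team relies on one optimist, a disagreement between two of her skeptical colleagues can crowd out more effort than it creates. Negative sorting follows the same pattern. We also show that the variance ceases to rank teams as soon as there are three members and three periods.

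Finally, we let members hold arbitrary priors over the size of the return. Compared with a team in which everyone holds the average prior, a disagreeing team always works at least as hard, and at most $\sqrt{2-1/N}$ times as hard. The upper bound can be approached however small the returns are. In two periods, by contrast, the proportional gain vanishes with the returns.

\subsection{Literature Review}

The model, the dividend and the formulation of team formation as a transport problem are due to \citet{B25}. We extend his proposition 2 and examine the scope of his proposition 3. The earlier paper \citet{B24} also uses two periods, and remarks in a footnote that its theory carries over to richer dynamics. That different priors can motivate the collection of evidence was shown by \citet{CK} and \citet{VdS}. Other benefits of diversity are studied by \citet{HP} and, through equilibrium effort, by \citet{Jensen}.

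The opposing force is the dynamic free riding familiar from \citet{KRC} and \citet{BH}. Those papers have a common prior, and failure is bad news. Here failure is uninformative, and the question is how the distribution of priors affects effort.

The order in our main result is the excess wealth, or right spread, order of \citet{FKM} and \citet{SS98}. It is the mirror image of the location-independent risk order of \citet{Jewitt}; see also \citet{CCM}.

Section \ref{model} describes the game, and section \ref{dividend} presents the main result. Section \ref{which} considers other rankings of disagreement, section \ref{matching} team formation, and section \ref{general} general priors. Section \ref{conclusion} concludes. Proofs are in the appendix.

\section{Model}\label{model}

We use the one-technology game of \citet{B25} with a general horizon.

\subsection{The Production Game}

There are $N\ge2$ members and $T\in\{2,3,\dots\}\cup\{\infty\}$ periods. The discount factor is $\beta\in(0,1]$, with $\beta<1$ if $T=\infty$. Each period, member $i$ privately chooses effort $e^i\in[0,1]$ at cost $(e^i)^2/2$. Given total effort $E=\sum_ie^i$, a breakthrough occurs with probability $\min\{E,1\}$, independently across periods. Each breakthrough pays $\omega$ to every member.\footnote{\citet{B25} gives each member a share $\alpha\le1$ of output. We absorb $\alpha$ into $\omega$, which only changes the unit of output.}

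The return $\omega\in\{r,R\}$ is constant over time, with $0<r<R$ and $\Delta=R-r$. Member $i$ assigns probability $p^i\in[0,1]$ to $R$, and the profile $p$ is common knowledge. The first breakthrough reveals $\omega$, and everyone accepts the revealed value, even if she had thought it impossible. A failure leaves beliefs unchanged.

\paragraph{Equilibrium Concept} We consider pure Markov perfect equilibria. Effort depends on what has been revealed (nothing, $r$ or $R$) and, if $T$ is finite, on the date. Each member evaluates payoffs with her own belief. Except in proposition \ref{arbitrary}(iii), we maintain the following.

\begin{assumption}\label{ass}
$(2N-1)R\le1$.
\end{assumption}

This is implied by the condition $2NR<1$ of \citet{B25}. We write $\kappa=1-\frac1{2N}$, so that $NR\le\frac1{2\kappa}\le\frac23$.

\subsection{Team Metrics}

As in \citet{B25}, optimism and mean squared disagreement are
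\[
\Opt(p)=\frac1N\sum_ip^i,\qquad
\D(p)=\frac{2}{N(N-1)}\sum_{i<j}(p^i-p^j)^2=\frac2{N-1}\sum_i\big(p^i-\Opt(p)\big)^2 .
\]
Performance $\Y_T(p)$ is the expected discounted sum of returns in equilibrium, evaluated at a manager's prior $p^\star\in[0,1]$.

Label members so that $p^1\ge\dots\ge p^N$, and define
\[
G_k(p)=\sum_{i\le k}(p^i-p^{k+1}),\qquad k=1,\dots,N-1 .
\]
Thus $G_k$ is the disagreement that member $k+1$ faces from above. We say that $p$ is \emph{more divided} than $q$, written $p\succeq q$, if $\Opt(p)=\Opt(q)$ and $G_k(p)\ge G_k(q)$ for all $k$. This is the excess wealth order on the two distributions of priors, with equal means.

For equally optimistic teams, $p\succeq q$ holds whenever $q$ is like-minded. More generally, it holds whenever each gap between consecutive priors is at least as wide in $p$ as in $q$. It also holds when $p$ is obtained from $q$ by transferring optimism to the most optimistic member.

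Note that $G_k(p)=p\cdot v^k$, where
\[
v^k=(\underbrace{1,\dots,1}_{k},-k,0,\dots,0).
\]
These are the Helmert vectors, an orthogonal basis of the vectors with zero sum. Hence
\[
\D(p)=\frac2{N-1}\sum_{k=1}^{N-1}\frac{G_k(p)^2}{k(k+1)} ,
\]
and $p\succeq q$ implies $\D(p)>\D(q)$ unless the teams coincide up to labels.

\section{The Dividend at Every Horizon}\label{dividend}

How hard does a member work while the return is still unknown? Let $x_i$ and $z_i$ be her expectations of $\omega$ and $\omega^2$, let $x_\star$ and $z_\star$ be the manager's, and put
\[
b_i=(1-\beta)x_i+\beta\big(N-\tfrac12\big)z_i .
\]
Write $e^i_n$ for her effort when nothing has been revealed and $n$ periods remain, counting the current one. Let $E_n=\sum_ie_n^i$.

\begin{lemma}\label{eq}
The game has a unique equilibrium. Once $\omega$ is revealed, every member exerts effort $\omega$. Before that, $e_1^i=x_i$ and
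\begin{equation}\label{rec}
e^i_{n+1}=b_i+\beta e_n^i\big(1-E_n+\tfrac12e_n^i\big).
\end{equation}
Moreover, $e^i_n>0$ and $E_n\le NR$. If $T=\infty$, effort before revelation is $e_\infty^i=\lim_ne_n^i$.
\end{lemma}

Let $B=\sum_ib_i$ and $Q_n=\sum_i(e_n^i-E_n/N)^2$. Adding up \eqref{rec} gives
\begin{equation}\label{agg}
E_{n+1}=B+\beta(E_n-\kappa E_n^2)+\tfrac\beta2Q_n .
\end{equation}
Both $B$ and $E_1$ depend on $p$ only through $\Opt(p)$. So for equally optimistic teams,
\[
E_2(p)-E_2(q)=\Lambda\big(\D(p)-\D(q)\big),\qquad\Lambda=\frac{\beta\Delta^2(N-1)}4 .
\]
This is the effort gain behind the two-period dividend. Our main result shows that a more divided team keeps most of it at every horizon.

\begin{proposition}\label{main}
A more divided team works harder and produces more, whatever the horizon. Formally, let $p\succeq q$.
\begin{enumerate}[(i)]
\item For $2\le n\le\infty$,
\[
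E_n(p)-E_n(q)\ge\kappa^2\Lambda\big(\D(p)-\D(q)\big).
\]
\item In each state $\omega$, the number of breakthroughs achieved by any given date is stochastically larger under $p$ than under $q$.
\item For $2\le T\le\infty$ and every manager's prior,
\[
\Y_T(p)-\Y_T(q)\ge\frac{z_\star}R\,\kappa^2\Lambda\big(\D(p)-\D(q)\big).
\]
\end{enumerate}
\end{proposition}

Equation \eqref{agg} shows where the difficulty lies. Team effort today increases with the dispersion of individual efforts tomorrow. A like-minded team has no such dispersion, so it is easy to see that it works least. To compare two disagreeing teams, we must know how the dispersion responds to a change in priors. The direct effect of a spread is positive. But by \eqref{rec}, an extra unit of colleagues' effort tomorrow lowers $i$'s effort today by $\beta e_n^i$. Optimists therefore cut back the most, which compresses efforts, and this feedback accumulates over the horizon.

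The proof has two steps. The first bounds the speed at which the efforts of two members can move together, in relative terms, as the deadline recedes. The second uses that bound to identify a set of perturbations of the effort profile that the feedback preserves, none of which reduces total effort.

\section{Which Disagreement Pays?}\label{which}

Can $\succeq$ be replaced by a ranking that compares more pairs of teams? If $T=2$, equally optimistic teams are ranked by $\D$ \citep{B25}. If $N=2$, the same is true at every horizon by proposition \ref{main}, since the two rankings then agree. There are no other cases.

\begin{proposition}\label{variance}
With at least three members and three periods, $\D$ does not rank performance. Formally, let $N\ge3$ and $3\le T\le\infty$. For all values of the other parameters, there are teams with $\Opt(p)=\Opt(q)$, $\D(p)<\D(q)$ and $\Y_T(p)>\Y_T(q)$.
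\end{proposition}

The reason is that skewness now matters. Near consensus, one enthusiast among mild skeptics does better than one skeptic among mild enthusiasts.

Between $\succeq$ and the variance lies the order of mean-preserving spreads \citep[chapter 3]{SS07}. Performance increases strictly with every such spread when $\Y_T$ is strictly Schur-convex.

\begin{proposition}\label{schur}
All mean-preserving spreads are productive when the deadline is remote enough, but not at every horizon. Formally,
\begin{enumerate}[(i)]
\item Fix $N,r,R,p^\star$ and $\beta<1$. There is a finite $T_0$ such that $\Y_T$ is strictly Schur-convex for $T_0\le T\le\infty$.
\item Fix $N\ge3$, $R$ and $p^\star>0$. For every sufficiently large finite $T$, there are $r>0$, $\beta<1$ and a team whose performance is strictly reduced by a mean-preserving spread of two of its priors.
\end{enumerate}
\end{proposition}

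The two parts differ in which parameters are fixed first. The team in part (ii) is patient, and has one optimist among deep skeptics. A disagreement between two skeptics raises their combined effort, and the optimist offsets a constant increase almost one for one. With a deadline, the increase is not constant: early in the game it is still growing over time. The optimist responds to the larger help she expects later, and so withdraws more effort than the skeptics currently add. The order $\succeq$ excludes this spread because it narrows the gap between the optimist and her closest colleague.

\section{Team Formation}\label{matching}

Let $N=2$, and consider a unit mass of workers whose priors have a continuous distribution $F$ with support $[0,1]$. Following \citet{B25}, the manager solves
\begin{equation}\label{ot}
\max_{\pi\in\Gamma(F,F)}\frac12\int\Y_T(p^1,p^2)\,d\pi(p^1,p^2),
\end{equation}
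where $\Gamma(F,F)$ is the set of joint distributions with both marginals $F$. \emph{Negative sorting} pairs the quantiles $u$ and $1-u$. It is the unique solution when $T=2$.

\begin{proposition}\label{sorting}
Negative sorting is optimal when the deadline is remote enough, but not at every horizon. Formally,
\begin{enumerate}[(i)]
\item Fix $r,R,p^\star$ and $\beta<1$. There is a finite $T_0$ such that, for $T_0\le T\le\infty$ and every $F$, negative sorting is the unique solution of \eqref{ot}.
\item Fix $R$ and $p^\star>0$. For every sufficiently large finite $T$, there are $r>0$, $\beta<1$ and $F$ such that negative sorting does not solve \eqref{ot}.
\end{enumerate}
\end{proposition}

Part (ii) is consistent with proposition \ref{main}. Disagreement always helps a pair with given optimism, but rematching also moves optimism between pairs. Because of crowding out, a marginally less skeptical partner can reduce a pair's output. In the example, this loss is smaller when the other member is more optimistic, which makes the two priors complements locally.

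\section{Beyond Two Returns}\label{general}

Now let member $i$ hold an arbitrary prior $\mu^i$ on $(0,R]$. Members may then disagree about the riskiness of the project as well as its mean, and need not be ranked by optimism. Lemma \ref{eq} remains valid. Let $E_n^0$ be the effort of the \emph{consensus team}, in which everyone holds the prior $\frac1N\sum_i\mu^i$.

\begin{proposition}\label{arbitrary}
With arbitrary priors, every team does at least as well as its consensus team. Formally,
\begin{enumerate}[(i)]
\item For $1\le n\le\infty$,
\[
E_n^0\le E_n\le\sqrt{2-1/N}\;E_n^0 .
\]
Performance is at least that of the consensus team for every horizon and every manager's prior.
\item For each $N$ and $R$, the constant $\sqrt{2-1/N}$ cannot be lowered, even if there are only two possible returns.
\item If $(2N-1)R>1$, then for every $\beta$ there are priors on three points of $(0,R]$ such that $E_3<E_3^0$, although both teams' total efforts stay below one in the three-period game.
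\end{enumerate}
\end{proposition}

Assumption \ref{ass} is thus necessary and sufficient for disagreement never to reduce effort relative to consensus. For comparison with part (ii), equation \eqref{agg} gives $E_2/E_2^0\le1+R/2$. When returns are small, a two-period model can therefore greatly understate the effect of disagreement on effort.

\section{Conclusion}\label{conclusion}

The disagreement dividend does not rely on a short horizon. A more divided team is more productive however long it works together, and the advantage over consensus extends to arbitrary priors. The ranking by variance, the value of every mean-preserving spread, and negative sorting all depend on the horizon.

We have kept quadratic costs and a single technology. We also leave open whether, with only two possible returns, proposition \ref{main} extends to $1/(2N-1)<R\le1/N$. The counterexample in proposition \ref{arbitrary}(iii) needs three.

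\appendix
\section{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

With two possible returns, $z_i=(R+r)x_i-Rr$. Hence
\begin{equation}\label{affine}
b_i=sx_i-\beta\big(N-\tfrac12\big)Rr,\qquad s=1-\beta+\beta\big(N-\tfrac12\big)(R+r).
\end{equation}
For any priors, \eqref{rec} gives
\begin{equation}\label{gaprec}
e^i_{n+1}-e^j_{n+1}=b_i-b_j+\beta(e_n^i-e_n^j)\Big(1-E_n+\frac{e_n^i+e_n^j}2\Big).
\end{equation}

\paragraph{Proof of lemma \ref{eq}}
We allow arbitrary priors on $(0,R]$. We first study the sequence defined by \eqref{rec}, and then show that it describes the equilibrium.

\emph{Bounds.} Let $b_R=(1-\beta)R+\beta(N-\frac12)R^2$. Then $0<b_i\le b_R\le R(1-\beta/2)<\frac12$. Suppose $e_n\ge0$ and $E_n\le1$. For $i\ne j$, take $\delta\in[0,\frac12]$ with $\delta\ge b_i-b_j$, and set $\bar d=\sqrt{2\delta/\beta}$. We claim that
\begin{equation}\label{gapstep}
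e^i_n-e^j_n\le\bar d\quad\Longrightarrow\quad e^i_{n+1}-e^j_{n+1}\le\bar d .
\end{equation}
Let $d=\max\{e_n^i-e_n^j,0\}$. Since $\beta\bar d\le1$, the right side of \eqref{gaprec} is at most
\[
\delta+\beta d(1-d/2)\le d+\tfrac\beta2(\bar d^2-d^2)\le d+\beta\bar d(\bar d-d)\le\bar d ,
\]
which proves the claim.

We now show by induction that $e_n>0$, that $E_n\le NR$, and that $e_n^i-e_n^j\le\sqrt{2(b_R-b_j)/\beta}$ for all $i,j$. At $n=1$, the last inequality follows from
\[
(R-x_j)^2\le\mathbb E_{\mu^j}[(R-\omega)^2]\le R^2-z_j\le2(b_R-b_j)/\beta .
\]
Positivity passes to $n+1$ by \eqref{rec}, and the gap bound by \eqref{gapstep}. Moreover,
\[
\tfrac\beta2Q_n\le\tfrac\beta2\sum_j\big(\max_ie_n^i-e_n^j\big)^2\le Nb_R-B .
\]
As $E-\kappa E^2$ increases on $[0,NR]$, \eqref{agg} gives $E_{n+1}\le Nb_R+\beta(NR-\kappa N^2R^2)=NR$.

With two returns and $p^i>p^j$, we may also take $\delta=b_i-b_j$ in \eqref{gapstep}. The case $n=1$ holds because $\beta\Delta/2\le s$. We record the conclusion for later use:
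\begin{equation}\label{gapbound}
\tfrac\beta2(e_n^i-e_n^j)^2\le b_i-b_j .
\end{equation}

\emph{Finite horizon.} Given continuation play, member $i$ maximizes $m^i\min\{E,1\}-(e^i)^2/2$, where $m^i$ is her gain from a breakthrough. If $m^i>0$, efforts above $m^i$ are strictly dominated. So if all $m^i>0$ and $\sum_im^i<1$, the unique equilibrium of the stage is $e^i=m^i$. After revelation $m^i=\omega$, and each member earns $(N-\frac12)\omega^2$ per period.

Let $W_n^i=(N-\frac12)z_i\sum_{l=0}^{n-1}\beta^l$, and let $V_n^i$ be $i$'s value with $n$ periods left and nothing revealed, so $V_0^i=0$. With $P_n=\min\{E_n,1\}$,
\[
m_n^i=x_i+\beta(W^i_{n-1}-V^i_{n-1}),\qquad V_n^i=\beta V^i_{n-1}+P_nm_n^i-\tfrac12(e_n^i)^2 .
\]
Eliminating the values gives $m_1^i=x_i$ and
\begin{equation}\label{mrec}
m^i_{n+1}=b_i+\beta\big[m_n^i(1-P_n)+\tfrac12(e_n^i)^2\big].
\end{equation}
By the bounds above, backward induction yields $e_n^i=m_n^i$ and \eqref{rec}.

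\emph{Infinite horizon.} The Jacobian $J$ of the map in \eqref{rec} has entries $J_{ii}=\beta(1-E)$ and $J_{ij}=-\beta e^i$ for $j\neq i$. On the convex set $\{e\ge0:E\le1\}$, the absolute values in column $j$ sum to $\beta(1-e^j)\le\beta<1$. The map therefore contracts $\ell^1$ distances there, and $e_n$ converges, uniformly in the priors, to its only fixed point $e_\infty$ in that set.

Under a stationary profile, \eqref{mrec} holds without time subscripts. It determines $m^i$ and shows that $m^i>0$. At $e_\infty$ it gives $m=e_\infty$, so $e_\infty$ is an equilibrium by the one-shot deviation principle. Conversely, suppose an equilibrium had $E\ge1$. Then $e^i\le m^i$ gives $e^i(1-\beta e^i/2)\le b_i\le R(1-\beta/2)$. Hence $e^i\le R$ for all $i$, a contradiction. So $E<1$, the first-order conditions give $e=m$, and $e=e_\infty$. $\blacksquare$

\medskip
The next lemma converts comparisons of effort into comparisons of output. It also holds for arbitrary priors.

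\begin{lemma}\label{output}
Let $b_\star=(1-\beta)x_\star+\beta Nz_\star$, $h_1=x_\star$ and $h_{n+1}=b_\star+\beta h_n(1-E_n)$. Up to additive constants that do not depend on the team,
\begin{equation}\label{Yform}
\Y_T=-\frac{h_{T+1}}\beta\quad(T<\infty),\qquad\Y_\infty=-\frac{b_\star}{\beta(1-\beta+\beta E_\infty)} .
\end{equation}
If $E_n(p)\ge E_n(q)$ for all $n\le T$, then $\Y_T(p)-\Y_T(q)\ge\frac{z_\star}R\big(E_T(p)-E_T(q)\big)$.
\end{lemma}

\noindent\textit{Proof.} Let $A_n=Nz_\star\sum_{l=0}^{n-1}\beta^l$ be the expected output of an informed team, and let $\Y_0=0$. The manager's gain from a first breakthrough with $n$ periods left is $h_n=x_\star+\beta(A_{n-1}-\Y_{n-1})$, and $\Y_n=\beta\Y_{n-1}+E_nh_n$. These identities give the recursion and the formula for $\Y_T$. Since $x_\star\ge z_\star/R$ and $E_n\le NR$, induction gives $h_n\ge z_\star/R$. Under the hypothesis on efforts, it also gives $h_n(p)\le h_n(q)$. Thus
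\[
\Y_T(p)-\Y_T(q)=h_T(q)\big(1-E_T(q)\big)-h_T(p)\big(1-E_T(p)\big)\ge h_T(p)\big(E_T(p)-E_T(q)\big).
\]
For $\beta<1$, dominated convergence gives $\Y_T\to\Y_\infty$, and the claims for $T=\infty$ follow. $\blacksquare$

\paragraph{Proof of proposition \ref{main}}
Until the last step, fix a team with $p^1>\dots>p^N$. By \eqref{gaprec}, $e_n^1>\dots>e_n^N$ for every $n$. In the next two proofs we write $e_k=e_n^k$ and $E=E_n$, and a prime denotes the value at $n+1$.

\begin{lemma}\label{growth}
For every $n$, the numbers $\gamma_k=(1-E_n+e_n^k)\,e^k_{n+1}/e_n^k$ satisfy $\gamma_1\ge\dots\ge\gamma_N$.
\end{lemma}

\noindent\textit{Proof.} For adjacent members $i$ and $j=i+1$, put
\[
d=e_i-e_j,\qquad\sigma=e_i+e_j,\qquad C=E-\sigma,\qquad a=1-E+\sigma/2 .
\]
Define $\eta>0$ and $\theta$ by the line through $(e_i,b_i)$ and $(e_j,b_j)$:
\begin{equation}\label{line}
b_i=\eta e_i+\beta\theta e_ie_j,\qquad b_j=\eta e_j+\beta\theta e_ie_j .
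\end{equation}
By \eqref{gapbound}, $\eta\ge\beta d/2$. We prove by induction on $n$, for all adjacent pairs simultaneously, that
\[
\text{(a)}\quad\theta\le\tfrac32,\qquad\qquad\text{(b)}\quad\eta\ge1-\beta+\tfrac34\beta C .
\]
At $n=1$, \eqref{affine} gives $\theta\le0$ and $\eta=s$. Both claims hold, as $C\le(N-2)R$.

Assume them at $n$. Let $g=d'/d$ and $g_k=e_k'/e_k$, all of which are positive. By \eqref{gaprec} and \eqref{rec},
\[
g=\eta+\beta a,\qquad g_k=b_k/e_k+\beta(1-E+e_k/2).
\]
By (b), $g\ge1-\beta(C/4+\sigma/2)\ge1-E/2\ge\frac23$. Put $\tau=\beta(\theta-\frac12)/g$, so that (a) reads $\tau\le\beta/g$. From \eqref{line},
\begin{equation}\label{gg}
g_i=g(1+\tau e_j),\qquad g_j=g(1+\tau e_i).
\end{equation}
Since $b_i$ and $b_j$ do not vary with $n$, we have $\eta'=\eta/g$ and
\[
\beta\theta'e_i'e_j'=b_i-\eta'e_i'=(\beta\theta-\eta\tau)e_ie_j=\beta\big(\tfrac12+a\tau\big)e_ie_j .
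\]
Therefore
\begin{equation}\label{theta}
\theta'=\frac{1+2a\tau}{2g^2(1+\tau e_i)(1+\tau e_j)} .
\end{equation}

\emph{Step 1: (a) holds at $n+1$.} If $1+2a\tau\le0$, then $\theta'\le0$. Otherwise, regard the right side of \eqref{theta} as a function of $\tau\in(-\frac1{2a},\frac\beta g]$, with the other quantities fixed. Its denominator is positive because $e_i,e_j<2a$. Its derivative has the sign of
\[
1-E-\tau e_ie_j(1+a\tau).
\]
This is nonnegative, because $\tau\le\frac32$, $0<1+a\tau\le2$, $e_ie_j\le\frac19$ and $E\le\frac23$. So it suffices to bound the function at $\tau=\beta/g$. There the required inequality is
\begin{equation}\label{need}
3(g+\beta e_i)(g+\beta e_j)-3+2\eta/g\ge0 .
\end{equation}
Let $\nu=1-\beta+\beta C-\eta$. Then $g=1-\nu-\beta\sigma/2$ and $\eta+\nu\le1$, while (b) gives $\eta\ge3\nu$. Using $1/g\ge2-g$, the left side of \eqref{need} is at least
\begin{multline*}
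3(1-\nu)^2-\tfrac34\beta^2d^2-3+2\eta\big(1+\nu+\tfrac12\beta\sigma\big)\\
=(\eta-3\nu)(2-\eta-\nu)+\big(\eta^2+\eta\beta\sigma-\tfrac34\beta^2d^2\big).
\end{multline*}
The first term is nonnegative. So is the second, since $\eta\ge\beta d/2$ and $\sigma\ge d$.

\emph{Step 2: (b) holds at $n+1$.} We first show that
\begin{equation}\label{ratio}
b_k/e_k\le\eta+\tfrac32\beta\sigma\qquad\text{for }k\notin\{i,j\}.
\end{equation}
By \eqref{line}, $b_j/e_j-b_i/e_i=\beta\theta d$. So (a), applied to all adjacent pairs, says that $b_k/e_k+\frac32\beta e_k$ is nonincreasing in $k$. For $k>j$ this gives
\[
b_k/e_k\le b_j/e_j+\tfrac32\beta e_j=\eta+\beta\theta e_i+\tfrac32\beta e_j\le\eta+\tfrac32\beta\sigma .
\]
For $k<i$, note that every member's effort is $\varphi_n(b_k)$, where
\[
\varphi_1(b)=\frac{b+\beta(N-\frac12)Rr}s,\qquad\varphi_{l+1}(b)=b+\beta(1-E_l)\varphi_l(b)+\tfrac\beta2\varphi_l(b)^2 .
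\]
These are polynomials with nonnegative coefficients, so they are convex on $b>0$. A convex function lies above the extension of any chord. Hence $b_k\le\eta e_k+\beta\theta e_ie_j$. Since $e_k>e_i$ and $\theta\le\frac32$, \eqref{ratio} follows.

Let $w=\eta-(1-\beta)-\frac34\beta C\ge0$ be the slack in (b). We have $g=\eta+\beta(1-C-\sigma/2)\le1+w$. For $k\notin\{i,j\}$, \eqref{ratio} and $e_k\le C$ give $g_k\le\eta+\beta(1-C/2+\sigma/2)$. Hence $g+g_k\le2+2w$. It follows that
\[
gg_k-1\le w(1+g_k).
\]
Indeed, if $g_k\le1$, then $gg_k-1\le wg_k$. If $g_k>1$, then
\[
gg_k-1=(g-1)(g_k-1)+(g+g_k-2)\le w(g_k-1)+2w .
\]
Multiplying by $e_k$ and summing over $k\notin\{i,j\}$ gives $gC'-C\le w(C+C')\le\frac43w$. Therefore
\[
g\big(1-\beta+\tfrac34\beta C'\big)\le(1-\beta)(1+w)+\tfrac34\beta C+\beta w=\eta .
\]
As $\eta'=\eta/g$, this is (b) at $n+1$. The induction is complete.

Finally, \eqref{gg} gives $\gamma_i-\gamma_j=d\,[g-g\tau(1-E)]$. This is positive, since $g\tau\le\beta$ and $g>\beta(1-E)$. $\blacksquare$

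\medskip
We turn to perturbations of the effort profile. For $\xi\in\mathbb R^N$, put
\[
S(\xi)=\sum_i\xi_i,\qquad y_i=\xi_i-S(\xi),\qquad Z_n(\xi)=\sum_ie_n^iy_i .
\]
Thus $y_i$ is the fall in the total effort of $i$'s colleagues. Write $y_i^+=\max\{y_i,0\}$ and define
\[
\K_n=\big\{\xi:\ S(\xi)\ge0,\ \ Z_n(\xi)\ge0,\ \ y_1^+\ge\dots\ge y_N^+\big\}.
\]
Let $J_n$ be the Jacobian of \eqref{rec} at $e_n$. Then $(J_n\xi)_i=\beta[(1-E_n)\xi_i+e_n^iy_i]$, and so
\begin{equation}\label{Srec}
S(J_n\xi)=\beta\big[(1-E_n)S(\xi)+Z_n(\xi)\big].
\end{equation}

\begin{lemma}\label{cone}
$J_n\K_n\subseteq\K_{n+1}$.
\end{lemma}

\noindent\textit{Proof.} Take $\xi\in\K_n$, and let $\xi'=J_n\xi$ and $Z=Z_n(\xi)$. By \eqref{Srec}, $S(\xi')\ge0$ and
\[
y_i'=\beta\big[(1-E+e_i)y_i-Z\big].
\]
Since $Z\ge0$, we have $(y_i')^+=\beta[(1-E+e_i)y_i^+-Z]^+$, which is nonincreasing in $i$. It remains to sign
\[
Z_{n+1}(\xi')=\beta\Big[\sum_i\gamma_ie_iy_i-E'Z\Big].
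\]
If no $y_i$ is positive, then $Z\ge0$ forces $y=0$, and we are done. Otherwise, let $\bar\gamma=\sum_i\gamma_ie_iy_i^+/\sum_ie_iy_i^+$. Every index with $y_k<0$ comes after all indices with $y_i>0$, so it has $\gamma_k\le\bar\gamma$ by lemma \ref{growth}. Hence $\sum_i\gamma_ie_iy_i\ge\bar\gamma Z$.

We now apply Chebyshev's sum inequality twice. The first application is to the nonincreasing sequences $\gamma_i$ and $y_i^+$, with weights $e_i$. The second is to $e_i'$ and $e_i$, with equal weights. They give
\[
\bar\gamma\ge\frac1E\sum_i\gamma_ie_i=\frac1E\sum_ie_i'(1-E+e_i)\ge\frac{E'}E\Big(1-E+\frac EN\Big)\ge E' ,
\]
where the last inequality is $2\kappa E\le1$. Thus $Z_{n+1}(\xi')\ge\beta(\bar\gamma-E')Z\ge0$. $\blacksquare$

\medskip
We can now prove part (i). Fix $k$, let $v=v^k$, and let $\xi_n$ be the derivative of $e_n$ as $p$ moves in direction $v$. By \eqref{affine},
\[
\xi_1=\Delta v,\qquad\xi_{n+1}=s\Delta v+J_n\xi_n .
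\]
We have $v\in\K_l$ for every $l$, because $S(v)=0$, the positive parts of $v$ are nonincreasing, and $Z_l(v)=\sum_{i\le k}(e_l^i-e_l^{k+1})\ge0$. For $n\ge2$, the vector $\xi_n$ is $s\Delta v$ plus positive multiples of the vectors $J_{n-1}\cdots J_lv$ with $l<n$. Each of these lies in $\K_n$ by lemma \ref{cone}. As $Z_n$ is linear,
\begin{equation}\label{Zlow}
Z_n(\xi_n)\ge s\Delta Z_n(v)\qquad(n\ge2).
\end{equation}

Put $\chi=\beta(1-NR)$, and note that $s\ge\kappa(1-\chi)$. For $i<j$, \eqref{gaprec} gives
\[
e^i_{n+1}-e^j_{n+1}\ge\kappa(1-\chi)\Delta(p^i-p^j)+\chi(e_n^i-e_n^j).
\]
By induction $e_n^i-e_n^j\ge\kappa\Delta(p^i-p^j)$, and so $Z_n(v)\ge\kappa\Delta G_k(p)$. Now \eqref{Srec} and \eqref{Zlow} give $S(\xi_2)=\beta\Delta^2G_k(p)$ and
\[
S(\xi_{n+1})\ge\chi S(\xi_n)+(1-\chi)\kappa^2\beta\Delta^2G_k(p)\qquad(n\ge2).
\]
Hence $S(\xi_n)\ge\kappa^2\beta\Delta^2G_k(p)$ for all $n\ge2$.

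The derivative of $\D$ in direction $v^k$ is $4G_k(p)/(N-1)$. We have therefore shown that $E_n-\kappa^2\Lambda\D$ has a nonnegative derivative in each direction $v^k$ at every strictly ordered team. This function is a polynomial in $p$, so the same holds at every weakly ordered team. If $p\succeq q$ and both are labeled in decreasing order, the segment between them consists of weakly ordered teams, and
\[
p-q=\sum_{k=1}^{N-1}\frac{G_k(p)-G_k(q)}{k(k+1)}\,v^k
\]
has nonnegative coefficients. Integrating along the segment proves (i) for finite $n$. The case $n=\infty$ follows by taking limits.

For (ii), the hazard of the first breakthrough at date $t$ is $E_{T-t+1}$, in either state. By (i) and $E_1(p)=E_1(q)$, the first breakthrough comes stochastically earlier under $p$. Later breakthroughs arrive with probability $N\omega$ per period in both teams, which proves the claim. Part (iii) follows from (i) and lemma \ref{output}. $\blacksquare$

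\paragraph{Proof of proposition \ref{variance}}
Since $N\ge3$, there is a vector $v$ with $\sum_iv_i=0$ and $\sum_iv_i^3>0$. Consider the teams $p(\varepsilon)=(\frac12+\varepsilon v_i)_i$. The deviations $\zeta_n^i=e_n^i-E_n/N$ satisfy
\[
\zeta^i_{n+1}=s\Delta\varepsilon v_i+\beta(1-E_n+E_n/N)\zeta_n^i+\tfrac\beta2\big((\zeta_n^i)^2-Q_n/N\big).
\]
Let $E_n^0$ be effort at $\varepsilon=0$, and let $\lambda_n=\beta(1-E_n^0+E_n^0/N)$. Together with \eqref{agg}, induction gives $E_n=E_n^0+O(\varepsilon^2)$ and
\[
\zeta_n^i=\varepsilon u_nv_i+\varepsilon^2f_n\big(v_i^2-|v|^2/N\big)+O(\varepsilon^3).
\]
Here $u_1=\Delta$, $f_1=0$, $u_{n+1}=s\Delta+\lambda_nu_n$ and $f_{n+1}=\lambda_nf_n+\beta u_n^2/2$. By \eqref{agg}, the coefficient $H_n$ of $\varepsilon^3$ in $E_n$ satisfies $H_1=0$ and
\[
H_{n+1}=\beta(1-2\kappa E_n^0)H_n+\beta u_nf_n\sum_iv_i^3 .
\]
So $H_n>0$ for $n\ge3$. For $n=\infty$, the fixed point is smooth in $p$ by the implicit function theorem. The same coefficient equations then hold without subscripts and give $H_\infty>0$.

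The teams $p(\varepsilon)$ and $p(-\varepsilon)$ have the same $\Opt$, $\D$, $E_1$ and $E_2$. For small $\varepsilon>0$, lemma \ref{output} now gives $\Y_T(p(\varepsilon))>\Y_T(p(-\varepsilon))$; when $T=\infty$, use \eqref{Yform}. Take $q=p(-\varepsilon)$ and $p=p(\varepsilon')$ with $\varepsilon'$ slightly below $\varepsilon$. $\blacksquare$

\paragraph{Proof of proposition \ref{schur}}
\emph{Part (i).} Let $\rho=(1-\beta)/\beta$, $L=\rho+E_\infty$ and $c_i=b_i/\beta$. Each $c_i$ is the same increasing affine function of $p^i$. By \eqref{Yform}, $\Y_\infty$ is an increasing affine function of $-1/L$.

The fixed point satisfies $e^i_\infty(L-e^i_\infty/2)=c_i$. Hence $\ell_i=L-e_\infty^i>0$ equals $\sqrt{L^2-2c_i}$, and
\begin{equation}\label{Leq}
\sum_i\sqrt{L^2-2c_i}=(N-1)L+\rho .
\end{equation}
Put $t_i=L/\ell_i>1$ and $M=\sum_it_i-(N-1)>1$. Differentiating \eqref{Leq} gives $L_i=\partial L/\partial c_i=1/(M\ell_i)$. Thus
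\[
L_i-L_j=\frac{2(c_i-c_j)}{M\ell_i\ell_j(\ell_i+\ell_j)} .
\]
Write $\partial_i$ for $\partial/\partial p^i$. By compactness, there is $\epsilon>0$ such that $(\partial_i-\partial_j)\Y_\infty\ge\epsilon(p^i-p^j)$ whenever $p^i\ge p^j$.

Next we show that $\Y_T\to\Y_\infty$ in $C^2([0,1]^N)$. Consider a recursion $w_{n+1}=A_nw_n+f_n$ of bounded functions, where $\|A_n\|\le\beta<1$ and $A_n\to A$, $f_n\to f$ uniformly. Subtracting $(I-A)^{-1}f$ shows that $w_n$ converges uniformly to it. Since $e_n$ converges uniformly, this observation applies with $A_n=J_n$ to the first derivatives of $e_n$, and then to the second derivatives. With $A_n=\beta(1-E_n)$, it applies in turn to $h_n$ and its first and second derivatives. The claim follows from \eqref{Yform}.

By symmetry, $(\partial_i-\partial_j)(\Y_T-\Y_\infty)$ vanishes where $p^i=p^j$. By $C^2$ convergence, its absolute value is at most $\frac\epsilon2|p^i-p^j|$ for all large $T$. So $(\partial_i-\partial_j)\Y_T>0$ whenever $p^i>p^j$. Every transfer of optimism that spreads two priors therefore strictly raises the symmetric function $\Y_T$, which is strict Schur-convexity.

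\emph{Part (ii).} For finite $T$, the recursions define $\Y_T$ as a polynomial in $(p,r,\beta)$. We sign its derivatives at $r=0$, $\beta=1$ and then use continuity. At these values $x_i=Rp^i$ and $b_i=sx_i$, with $s=(N-\frac12)R$, and $b_\star>0$. Steps 1 and 2 below hold for every $N\ge2$.

\emph{Step 1: a lone optimist.} Let $x_1=x\in(0,R]$ and $x_j=0$ for $j>1$. Only member 1 works. Her effort $a_n$ satisfies $a_1=x$ and $a_{n+1}=sx+a_n-a_n^2/2$. Put
\[
a=\sqrt{2sx}\in(x,1),\qquad\lambda=1-a,\qquad\varepsilon_n=a-a_n .
\]
Then $\varepsilon_{n+1}=\varepsilon_n(\lambda+\varepsilon_n/2)$, so $\varepsilon_n$ is positive and decreases geometrically to zero.

Write $w_n\asymp w_n'$ if $w_n/w_n'$ has a finite positive limit. Since $\sum_n\varepsilon_n<\infty$, we have $\varepsilon_n\asymp\lambda^n$ and $\Pi_n=\prod_{l<n}(1-a_l)\asymp\lambda^n$. We use two rules, valid for integers $k\ge0$ and either sign:
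\begin{align}
w_{n+1}=(1-a_n)w_n+\phi_n,\quad\phi_n\asymp\pm n^k\lambda^n\quad&\Longrightarrow\quad w_n\asymp\pm n^{k+1}\lambda^n,\label{rule1}\\
w_n\asymp\pm n^k\lambda^n\quad&\Longrightarrow\quad w_{n+1}-w_n\asymp\mp n^k\lambda^n .\label{rule2}
\end{align}
The first follows from $w_n/\Pi_n=w_1+\sum_{l<n}\phi_l/\Pi_{l+1}$, and the second from $\lambda<1$. Note also that $h_n\to b_\star/a>0$.

\emph{Step 2: making one skeptic less skeptical.} Let a dot denote the derivative in $x_2$ at this team, and let $u_n=\dot e_n^2$. The efforts of members $j>2$ remain zero, and \eqref{rec} gives
\[
u_{n+1}=s+(1-a_n)u_n,\qquad\dot e^1_{n+1}=(1-a_n)\dot e_n^1-a_nu_n .
\]
Consequently,
\begin{equation}\label{chain}
\dot E_{n+1}=(1-a_n)\dot E_n+(u_{n+1}-u_n),\qquad\dot h_{n+1}=(1-a_n)\dot h_n-h_n\dot E_n .
\end{equation}
With $u=s/a$, we have $u_{n+1}-u=(1-a_n)(u_n-u)+u\varepsilon_n$. Rules \eqref{rule1} and \eqref{rule2} give, in turn,
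\[
u_n-u\asymp n\lambda^n,\qquad\dot E_n\asymp-n^2\lambda^n,\qquad\dot h_n\asymp n^3\lambda^n .
\]
By \eqref{Yform}, for each fixed $p^1>0$,
\begin{equation}\label{first}
\partial_2\Y_T(p^1,0,\dots,0)\asymp-T^3\Big(1-\sqrt{2sRp^1}\Big)^T\qquad\text{as }T\to\infty .
\end{equation}

\emph{Step 3: spreading two skeptics.} Let $N\ge3$, and evaluate the polynomials at $x_2=t$, $x_3=-t$. By symmetry, $e_n^1$, $E_n$ and $h_n$ are even in $t$. Comparing coefficients in \eqref{rec}, the efforts of members 2 and 3 are $\pm u_nt+\frac12f_nt^2+O(t^3)$, where
\[
f_1=0,\qquad f_{n+1}=(1-a_n)f_n+u_n^2 .
\]
With $f=u^2/a$, this reads $f_{n+1}-f=(1-a_n)(f_n-f)+(u_n^2-u^2+f\varepsilon_n)$. The last bracket is $\asymp n\lambda^n$, so $f_n-f\asymp n^2\lambda^n$.

The two skeptics together exert $f_nt^2+O(t^4)$. The coefficients of $t^2$ in $E_n$ and $h_n$ therefore satisfy \eqref{chain} with $f_n$ in place of $u_n$. By the two rules, they are $\asymp-n^3\lambda^n$ and $\asymp n^4\lambda^n$, respectively. Hence, for all large $T$,
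\[
(\partial_2-\partial_3)^2\Y_T(p^1,0,\dots,0)<0 .
\]
Fix such a $T$. The inequality persists for small $r>0$, for $\beta<1$ close to one, and for small $p^2=p^3>0$. At that team $(\partial_2-\partial_3)\Y_T=0$ by symmetry. A small spread of $p^2$ and $p^3$ thus strictly lowers $\Y_T$. $\blacksquare$

\paragraph{Proof of proposition \ref{sorting}}
We use two standard facts \citep[theorem 1.38 and lemma 2.8]{San}. First, for a continuous objective on $[0,1]^2$, an optimal coupling exists, and exchanging partners between two points of its support cannot raise their total value. Second, the only coupling whose support contains no two points strictly ordered in both coordinates is the countermonotone one. It follows that negative sorting is the unique solution whenever $\partial_1\partial_2\Y_T<0$ everywhere.

\emph{Part (i).} Keep the notation of the proof of proposition \ref{schur}(i), with $N=2$. Differentiating \eqref{Leq} twice gives
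\[
\frac{\partial^2L}{\partial c_1\partial c_2}=\frac{L_1L_2}L\Big[\sum_{k=1}^2\frac{t_k^3-t_k}M-t_1^2-t_2^2\Big].
\]
The bracket is negative, because $M=t_1+t_2-1\ge t_k$ for $k=1,2$. Hence
\[
\frac{\partial^2(-1/L)}{\partial c_1\partial c_2}=\frac1{L^2}\frac{\partial^2L}{\partial c_1\partial c_2}-\frac{2L_1L_2}{L^3}<0 .
\]
So $\partial_1\partial_2\Y_\infty<0$ on $[0,1]^2$. By compactness and $C^2$ convergence, the same holds for $\Y_T$ when $T$ is large.

\emph{Part (ii).} Set $r=0$ and $\beta=1$. The base of the exponential in \eqref{first} is strictly decreasing in $p^1$. For all large $T$ we therefore have $\partial_2\Y_T(\frac13,0)<\partial_2\Y_T(\frac23,0)$. So $\partial_1\partial_2\Y_T(p^1,0)>0$ for some $p^1\in(\frac13,\frac23)$. By continuity, there are $r>0$, $\beta<1$ and $p^2\in(0,p^1)$ such that $\partial_1\partial_2\Y_T>0$ on a square centered at $(p^1,p^2)$.

Choose a continuous, strictly increasing $F$ with $F(p^1)+F(p^2)=1$. The support of negative sorting is a strictly decreasing curve through the center of the square. Exchanging partners between two of its points in the square strictly raises output, so negative sorting is not optimal. $\blacksquare$

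\paragraph{Proof of proposition \ref{arbitrary}}
\emph{Part (i).} Since $x_i$ and $b_i$ are linear in $\mu^i$, the two teams have the same $E_1$ and $B$. The consensus team satisfies \eqref{agg} with $Q_n=0$. As $E-\kappa E^2$ increases on $[0,NR]$, induction gives $E_n\ge E_n^0$. Lemma \ref{output} then gives the claim about performance.

The difference $E_2^0-E_1^0$ is $\beta N(N-\frac12)$ times the variance of $\omega$ under the average prior. It is nonnegative, so by the same monotonicity $E_n^0$ is nondecreasing in $n$. Let $c=\sqrt{2\kappa}=\sqrt{2-1/N}$, and note that $cE_n^0\le1$. Suppose $E_n\le cE_n^0$. Using $\sum_i(e_n^i)^2\le E_n^2$ in the sum of \eqref{rec},
\[
E_{n+1}\le B+\beta\big(E_n-\tfrac12E_n^2\big)\le B+\beta\big(cE_n^0-\kappa(E_n^0)^2\big)=E^0_{n+1}+\beta(c-1)E_n^0\le cE^0_{n+1}.
\]
This proves the upper bound by induction. Both bounds pass to the limit $n=\infty$.

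\emph{Part (ii).} Take $p=(1,0,\dots,0)$, $r=0$ and $\beta=1$. By step 1 in the proof of proposition \ref{schur}(ii), $E_n\to\sqrt{2B}$. The bounded monotone sequence $E_n^0$ converges to $\sqrt{B/\kappa}$, so the ratio tends to $c$. For each finite $n$ the ratio is continuous in $(r,\beta)$. It therefore comes arbitrarily close to $c$ with $r>0$ and $\beta<1$.

\emph{Part (iii).} Choose $\omega_0$ with $\frac1{2N-1}<\omega_0<\min\{R,\frac1N\}$, and take three distinct returns close to $\omega_0$. For all priors on these returns, \eqref{rec} gives efforts close to $\omega_0$ for $n\le3$. In particular $\frac1{2\kappa}<E_n<1$, so the backward induction in the proof of lemma \ref{eq} remains valid for $T=3$.

Fix a prior $\bar\mu$ with full support on the three returns, and let $(\bar x,\bar z)$ be its first two moments. The map from priors to moment pairs is affine and injective, and its image contains a neighborhood of $(\bar x,\bar z)$. Choose $x_1,\dots,x_N$ close to $\bar x$, not all equal, with average $\bar x$. Then choose $z_1,\dots,z_N$ with average $\bar z$ so that
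\[
e_2^i=x_i+\beta\big[(N-\tfrac12)z_i-N\bar xx_i+\tfrac12x_i^2\big]
\]
does not depend on $i$. These $z_i$ are close to $\bar z$, so the pairs $(x_i,z_i)$ come from priors $\mu^i$ with average $\bar\mu$.

For this team $Q_1>0$ and $Q_2=0$. By \eqref{agg}, $E_2>E_2^0>\frac1{2\kappa}$. Since $E-\kappa E^2$ is strictly decreasing above $\frac1{2\kappa}$, a second application of \eqref{agg} gives $E_3<E_3^0$. $\blacksquare$

\end{document}
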